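# The scheme of limiting lines in a degeneration of hypersurfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G=G(2,n+1)$ be the Grassmannian of lines in complex projective space $\mathbb P^n$, with universal subbundle $U$. The lines on a hypersurface $X$ of degree $d$ form the zero scheme $F(X)$ of a section of $S^dU^*$, of expected dimension $\delta=2n-3-d$. When $X$ degenerates, $F(X)$ has a flat limit, and the cycle of this limit does not determine it. For example, as a quadric surface breaks into two planes, the two disjoint conics which parametrize its rulings tend to four concurrent lines. Their union has Euler characteristic $1$ instead of $2$, so an embedded point must appear. What are the equations of the limit in general, and what are its embedded components?

We consider a family over $\Delta=\operatorname{Spec}\mathbb C[[s]]$,
$$X_s=K_1K_2\cdots K_m+sD+s^2D_2+\cdots,\qquad \deg K_i=k_i\ge1,\quad \sum k_i=d. \tag{1.1}$$
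The forms $K_i$ and $D$ need not be generic. Let $\sigma_{lim}$ be the special fiber of the scheme-theoretic closure in $G\times\Delta$ of the scheme of lines on the generic fiber of (1.1).

Katz [K] described the limiting lines for quintic threefolds. For a generic family $KL+sD+\cdots$ with $\deg K=k$ and $\deg L=l$, Wu [W1] proved that the limit is $\sigma_K\cup\sigma_L$. Here $\sigma_K$ is the closure of the set of lines $\alpha\subset K$ with $\alpha\cap L\subset D$, and its class is $c_{k+1}(S^kU^*)c_l(S^dU^*-S^kU^*)$. Wu later treated linear subspaces of any dimension [W2] and computed the classes for two multiple components [W3]. Nishinou [N] studied lines by means of toric degenerations. These results describe the limit as a set, a cycle or a class. In this paper we determine it as a scheme, for any number of components.

For $T\subset\{1,\dots,m\}$ put $K_T=\prod_{i\in T}K_i$ and $k_T=\sum_{i\in T}k_i$. Define $\sigma\subset F(X_0)$ by the vanishing of the maximal minors of the maps
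$$(K_T,D):\ S^{d-k_T}U^*\oplus\mathcal O_G\longrightarrow S^dU^*,\qquad T\neq\emptyset. \tag{1.2}$$
Thus a line $\alpha\subset X_0$ belongs to $\sigma$ when the product of the nonzero forms $K_i|_\alpha$ divides $D|_\alpha$. For nonempty $S\subset\{1,\dots,m\}$, let $\sigma_S$ be the closed set of lines of $\sigma$ contained in $K_i$ for all $i\in S$. A set of negative dimension is understood to be empty. Our main result is the following.

**Theorem 4.1.** *For every family (1.1), $\sigma_{lim}$ is a closed subscheme of $\sigma$. The following conditions are equivalent.*

(a) *The scheme of lines on the generic fiber has dimension at most $\delta$, and $\sigma_{lim}=\sigma$ as schemes.*

(b) *$\dim\sigma_S\le\delta+1-|S|$ for every nonempty $S$.*

*They hold when $K_1,\dots,K_m,D$ are generic.*

The embedded point in the example of the quadric belongs to a general pattern.

**Theorem 4.2.** *Assume (b). Then $\sigma_S$ is nonempty exactly when $|S|\le\delta+1$, and it then has pure dimension $\delta+1-|S|$. The associated points of $\sigma_{lim}$ are exactly the generic points of the sets $\sigma_S$. At a line contained in exactly $q$ of the $K_i$, the depth of $\sigma_{lim}$ is $\delta+1-q$. For generic $K_i$ and $D$, with $m\ge2$ and $d\le 2n-3$, the scheme $\sigma_{lim}$ is reduced if and only if $d=2n-3$.*

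In particular, Wu's equality $\sigma_{lim}=\sigma_K\cup\sigma_L$ holds for schemes only when there are finitely many lines. For $m=2$ we identify the missing part in terms of explicit vector bundles on the scheme of lines in $K\cap L$ (Theorem 5.1). This lifts the Chern class identity of [W1] to an exact sequence of sheaves.

As in [W2] and [F, Chapter 11], we approach the limit through a normal cone. We use the normal cone of the ideal of coefficients of a product of generic binary forms. These are the generic Gaussian ideals of Corso, Vasconcelos and Villarreal [CVV]; see also [BG]. In section 2 we find the equations of their Rees algebras, and in section 3 we compute the depth of the cone. Theorems 4.1 and 4.2 are proved in section 4. Section 5 treats two components and gives examples. We use standard facts on depth and local cohomology as in [BH].

## 2. The equations of the Rees algebra

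Let $V_k$ be the space of forms of degree $k$ in $x,y$. The *leading coefficient* of such a form is that of $x^k$. We write $(f)$ for the ideal generated by the coefficients of a form $f$.

Let $f_1,\dots,f_m,h$ be forms of degrees $k_1,\dots,k_m,d$ with indeterminate coefficients. These coefficients generate polynomial rings
$$R=\mathbb C[f_1,\dots,f_m],\qquad A=\mathbb C[h],\qquad P=R\otimes A.$$
Put $f_T=\prod_{i\in T}f_i$ and $I=(f_1\cdots f_m)\subset R$. The Rees algebra $\mathcal R=R[It]$ is the image of the $R$-algebra map
$$\psi:P\to R[t],\qquad h\mapsto t f_1\cdots f_m .$$
We grade $P$ and $\mathcal R$ by pairs $(\mathbf a,j)\in\mathbb Z^m\times\mathbb Z$, where $a_i$ is the degree in $f_i$ and $j$ is the degree in $h$.

For forms $g,h$ over any ring with $c=\deg h-\deg g+1\ge1$, let $J(g|h)$ be the ideal generated by the coordinates of
$$w(g,h)=x^{c-1}g\wedge x^{c-2}yg\wedge\dots\wedge y^{c-1}g\wedge h .$$
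These coordinates have degree $c$ in $g$ and degree one in $h$. They vanish when $h$ is a multiple of $g$.

**Theorem 2.1.** *The kernel of $\psi$ is $J=\sum_T J(f_T|h)$. In particular, $I$ is of linear type.*

When all $k_i=1$, these equations are homogeneous analogues of the divided difference relations among the roots of a polynomial; compare [MS]. The proof uses three relations among the ideals $J(g|h)$.

**Lemma 2.2.** *Let $g,h,c$ be as above.*

1. $J(yg|yh)=J(g|h)$.
2. *If $u$ is the leading coefficient of $g$, then $uJ(g|h)\subset J(g|yh)$.*
3. *If $f$ is a form with $\deg f<c$, then $(f)^{c}J(g|h)\subset J(fg|h)$.*

*Proof of Lemma 2.2.* Write $g_*$ for the map on exterior powers induced by multiplication by $g$. The map $y_*$ is a split injection and $w(yg,yh)=y_*w(g,h)$, which gives (1).

We have $w(g,yh)=x^cg\wedge y_*w(g,h)$. Contraction with the functional "leading coefficient" turns this into $u\,y_*w(g,h)$, which gives (2).

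For (3), put $e=c-\deg f$ and
$$\omega=x^{e-1}f\wedge\dots\wedge y^{e-1}f\in\Lambda^eV_{c-1}.$$
Then $w(fg,h)=g_*\omega\wedge h$. For $\eta\in\Lambda^{c-e}V_{c-1}$ we may regard $\eta\wedge\omega$ as a scalar, and
$$g_*\eta\wedge w(fg,h)=(\eta\wedge\omega)\,w(g,h).$$
It remains to recall why the coordinates of $\omega$ generate $(f)^e$. Let $z_0,z_1,\dots$ be the coefficients of $f$. The coordinates are the minors $\det(z_{\nu_b-a})_{1\le a,b\le e}$ with $1\le\nu_1<\dots<\nu_e\le c$. Their diagonal terms run through all monomials of degree $e$. Every other term of a minor has a larger sum of squares of indices than its diagonal term. So the minors span all the monomials of degree $e$. ∎

*Proof of Theorem 2.1.* Clearly $J\subset\ker\psi$. We prove the converse by induction on $d$, allowing $k_i=0$ and $m=0$ for this purpose. A factor of degree zero only adjoins a variable to $P$, and by homogeneity the kernel is extended from the ring without this variable. Such factors may therefore be omitted. If $m=0$, then $\psi$ is injective. So we assume $m\ge1$ and all $k_i\geq1$.

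Let $Q\in\ker\psi$ be homogeneous of degree $(\mathbf a,j)$. If $j=0$ then $Q=0$, so let $j\ge1$. Renumber the factors so that
$$a_1\ge a_2\ge\dots\ge a_m. \tag{2.3}$$
Let $u_i$ and $v$ be the leading coefficients of $f_i$ and $h$. Put $\pi_i=u_1\cdots u_i$, so that $\psi(v)=t\pi_m$. We claim that for $0\le i\le m$ there is a congruence of homogeneous elements
$$Q\equiv\pi_iQ_i \pmod{J+vP}. \tag{2.4}$$

For $i=0$ take $Q_0=Q$. Suppose that (2.4) holds for $i-1$. Applying $\psi$ shows that $\pi_m$ divides $\pi_{i-1}\psi(Q_{i-1})$. Hence $u_i$ divides $\psi(Q_{i-1})$.

We work in $\bar P=P/vP$ and denote the image of $J$ by $\bar J$. Write
$$h=yh',\qquad f_i=u_ix^{k_i}+yf_i',\qquad f_p'=f_p\quad(p\ne i).$$
Then $\bar P=P'[u_i]$, where $P'$ is the ring attached to $f_1',\dots,f_m',h'$. Modulo $u_i$, the map $\psi$ becomes the corresponding map for $P'$. By induction on $d$, the element $Q_{i-1}$ is congruent modulo $u_i$ to a sum of terms $\beta\gamma$ of the same degree as $Q_{i-1}$, where $\beta\in P'$ is a monomial and $\gamma$ is a coordinate of some $w(f_T',h')$. It suffices to show that
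$$\pi_{i-1}\beta\gamma\in\bar J+\pi_i\bar P.$$
There are three cases.

*Case 1: $i\in T$.* By Lemma 2.2(1), $\gamma\in\bar J+u_i\bar P$.

*Case 2: $T\subset\{1,\dots,i-1\}$.* The leading coefficient of $f_T$ divides $\pi_{i-1}$. By Lemma 2.2(2), $\pi_{i-1}\gamma\in\bar J$.

*Case 3: $i\notin T$, and $T$ contains some $p>i$.* The degree of $\gamma$ in $f_p$ is $c=d-k_T$, while that of $\beta\gamma$ is $a_p$. By (2.3), $a_i\ge a_p\ge c$. Since $\gamma$ does not involve $f_i'$, the monomial $\beta$ has degree $a_i$ in $f_i'$. Lemma 2.2(3) gives $\beta\gamma\in J(f_i'f_T|h')$, and this ideal lies in $\bar J+u_i\bar P$ by Case 1.

This proves (2.4). Now $J(f_1\cdots f_m|h)$ is generated by the $2\times2$ minors of the coefficients of $f_1\cdots f_m$ and $h$. Hence $\pi_m\cdot(h)\subset J+vP$. Since $j\ge1$, the case $i=m$ of (2.4) gives $Q\equiv vQ'\pmod J$, with $Q'$ of degree $(\mathbf a,j-1)$. As $\psi(v)\ne0$, we have $Q'\in\ker\psi$. Induction on $j$ gives $Q\in J$. ∎

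## 3. The depth of the normal cone

Put
$$\mathcal G=\mathcal R/I\mathcal R=P/(IP+J),\qquad C=\operatorname{Spec}\mathcal G\ \subset\ \mathbb A=\operatorname{Spec}P .$$
Thus $C$ is the normal cone of $I$, and $\dim\mathbb A=2d+m+1$. From now on all $k_i\ge1$.

**Theorem 3.1.** *Let $z$ be a point of the scheme $C$ at which exactly $q$ of the forms $f_i$ vanish. Then $\mathcal O_{C,z}$ has projective dimension $d+q$ over $\mathcal O_{\mathbb A,z}$.*

We divide the proof into four lemmas. The first three compute local cohomology by the Künneth formula, as is done for Segre products in [GW] and for the multiplication of binary forms in [ES].

Let $S$ and $T$ be complementary subsets of $\{1,\dots,m\}$. A superscript $S$ denotes the object built from the factors $f_i$, $i\in S$, alone. In particular $\mathcal R^\emptyset$ is a polynomial ring in one variable. Let $\Omega_T\subset\operatorname{Spec}\mathcal R$ be the open set where $f_i\ne0$ for all $i\in T$. There multiplication by $f_T$ is a split injection $V_{k_S}\to V_d$, so $I$ and $I^S$ generate the same ideal. The substitution $h=f_Th^S$ therefore gives
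$$\Omega_T\cong\operatorname{Spec}\mathcal R^S\times\prod_{i\in T}(V_{k_i}\setminus0). \tag{3.2}$$
Under this isomorphism $(h)=(h^S)$, and we denote both ideals by $(h)$. Let $\mathfrak b$ be $0$, or $(h)$, or $(f_1,h)$ with $1\in S$. A tensor product of Čech complexes computes the cohomology with supports in $V(\mathfrak b)$:
$$H^\bullet_{\mathfrak b}(\Omega_T,\mathcal O)_{\mathbf a,j}=H^\bullet_{\mathfrak b}(\mathcal R^S)_{\mathbf a_S,j}\otimes\bigotimes_{i\in T}H^\bullet(\mathbb P^{k_i},\mathcal O(a_i+j)). \tag{3.3}$$

Write $\mathcal R_{\mathbf a}=\bigoplus_j\mathcal R_{\mathbf a,j}$. This is a graded $A$-module generated in degree zero. It vanishes unless $\mathbf a\in\mathbb N^m$.

**Lemma 3.4.** *Let $\mathbf a\in\mathbb N^m$ and $N=\mathcal R_{\mathbf a}$.*

1. *$H^r_{(h)}(N)_j=0$ for $j>-r$.*
2. *$H^r_{(h)}(N)_j=0$ if $r\le d$ and $a_i+j<0$ for all $i$.*
3. *Suppose $m\ge1$ and $a_1=\max a_i$, and put $M=H^0(\Omega_{\{1\}},\mathcal O)_{\mathbf a}$. Then $M=N\oplus E$, where $E$ is a graded free $A$-module with $H^{d+1}_{(h)}(E)_j=0$ for $a_1+j\ge0$.*

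*Proof of Lemma 3.4.* We use induction on $m$. The case $m=0$ is clear. Otherwise, renumber so that $a_1$ is maximal. Put $S=\{2,\dots,m\}$ and $N'=\mathcal R^S_{\mathbf a_S}$. By (3.3) with $\mathfrak b=0$,
$$M=\bigoplus_{j\ge0}\mathbb C[f_1]_{a_1+j}\otimes N'_j,$$
and $\Omega_{\{1\}}$ has no higher cohomology in degree $\mathbf a$. The module $N$ is the submodule $AM_0$.

The module $M$ is generated by $M_0$ over the Segre ring of $\mathbb P^{k_1}\times\mathbb P^{k_S}$. This ring is finite over $A$, because a product of nonzero forms is nonzero. So $M$ is finitely generated over $A$. By (3.3) again,
$$H^\bullet_{(h)}(M)_j=H^\bullet_{(h)}(N')_j\otimes H^\bullet(\mathbb P^{k_1},\mathcal O(a_1+j)).$$

Suppose that $H^r_{(h)}(M)_j\neq0$. If $a_1+j\ge0$, the second factor has only $H^0$. Then $r\le k_S+1\le d$, and $j\le-r$ by (1) for $N'$. If $a_1+j<0$, the second factor has only $H^{k_1}$. By (2) for $N'$, the first has only $H^{k_S+1}$, and so $r=d+1$. Thus $H^r_{(h)}(M)$ lies in degrees $-a_1\le j\le-r$ when $r\le d$, and in degrees $j<-a_1$ when $r=d+1$.

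The Koszul and Čech complexes on the coefficients of $h$ give a spectral sequence
$$\operatorname{Tor}^A_{p+r}(H^r_{(h)}(M),\mathbb C)\ \Longrightarrow\ \operatorname{Tor}^A_p(M,\mathbb C).$$
The Koszul complex has length $d+1$. So for $p\ge1$ only the terms with $r\le d$ occur, and these lie in degrees at most $(p+r)-r=p$.

In particular the minimal relations of $M$ have degree at most one, and they involve only generators of degree zero. Hence $M=N\oplus E$ with $E$ free, and $N$ has a linear resolution. The latter means that $N$ has regularity zero, which is (1). The ranges of degrees found for $M$ give (2) and the rest of (3). ∎

**Lemma 3.5.** *Let $m\ge1$ and $\mathbf a\in\mathbb Z^m$, with $a_1=\max a_i$. If $H^r_{(f_1,h)}(\mathcal R)_{\mathbf a,j}\ne0$, then $r=d+2$ and $a_1+j<0$.*

*Proof of Lemma 3.5.* Take the part of degree $\mathbf a$ of the exact sequence
$$\cdots\to H^r_{(f_1,h)}(\mathcal R)\to H^r_{(h)}(\mathcal R)\to H^r_{(h)}(\Omega_{\{1\}},\mathcal O)\to\cdots .$$
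If $\mathbf a\in\mathbb N^m$, the second map is induced by $N\subset M$. The first term is then $H^{r-1}_{(h)}(E)$, and Lemma 3.4(3) applies.

If $\mathbf a\notin\mathbb N^m$, the middle term vanishes. When $m\ge2$, some $a_i$ with $i\ge2$ is negative, so the third term also vanishes by (3.3). When $m=1$, we have $a_1<0$, and (3.3) shows that the third term can be nonzero only for $j<0$ and $r=d+1$. ∎

**Lemma 3.6.** *For $m\ge1$, the projective dimension of $\mathcal G$ over $P$ is at most $d+m$.*

*Proof of Lemma 3.6.* Let $\mathfrak M$ be the homogeneous maximal ideal of $P$. Fix a degree $(\mathbf a,j)$ and renumber so that $a_1$ is maximal. The sets $\Omega_{\{i\}}$, $i\ge2$, cover $V(f_1,h)$ minus the origin. This gives a spectral sequence
$$E_1^{p,r}=\bigoplus_{T\subset\{2,\dots,m\},\ |T|=p}H^r_{(f_1,h)}(\Omega_T,\mathcal O)_{\mathbf a,j}\ \Longrightarrow\ H^{p+r}_{\mathfrak M}(\mathcal R)_{\mathbf a,j}.$$
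Apply (3.3) to a nonzero summand. By Lemma 3.5 for $\mathcal R^S$, its first factor has cohomological degree $k_S+2$, and $a_1+j<0$. Then $a_i+j<0$ for all $i\in T$, so the other factors have cohomological degrees $k_i$. Hence $r=d+2$. It follows that $\operatorname{depth}_{\mathfrak M}\mathcal R\ge d+2$.

The ideals $(h)\mathcal R=It\mathcal R$ and $I\mathcal R$ are isomorphic as modules. The quotient of $\mathcal R$ by the first is $R$, which has depth $d+m\ge d+1$. So both ideals have depth at least $d+2$, and $\mathcal G$ has depth at least $d+1$. The Auslander–Buchsbaum formula gives the result. ∎

**Lemma 3.7.** *For $m\geq 1$, the prime $\mathfrak m=(f_1)+\dots+(f_m)$ of $P$ is associated to $\mathcal G$.*

*Proof of Lemma 3.7.* Put $b_i=d-k_i$ and $\mathbf 1=(1,\dots,1)$, and let $\mathbf a\ge\mathbf b$ componentwise. On $\prod\mathbb P^{k_i}$ the $d+1$ generators of $I$ have no common zero. They give an exact Koszul complex
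$$0\to\mathcal O(\mathbf a-(d+1)\mathbf 1)\to\dots\to\mathcal O(\mathbf a-\mathbf 1)^{d+1}\to\mathcal O(\mathbf a)\to0 .$$
For $p\le d$ we have $a_i-p\ge-k_i$, so only the leftmost term can have higher cohomology. Therefore
$$(R/I)_{\mathbf a}\cong H^d(\mathcal O(\mathbf a-(d+1)\mathbf 1)).$$
This space is one-dimensional for $\mathbf a=\mathbf b$ and zero for every other $\mathbf a\ge\mathbf b$. So $R/I\subset\mathcal G$ contains a nonzero element killed by $\mathfrak m$, and some associated prime of $\mathcal G$ contains $\mathfrak m$. By Lemma 3.6 this prime has height at most $d+m$, which is the height of $\mathfrak m$. ∎

*Proof of Theorem 3.1.* If $q=m$, Lemma 3.6 gives the upper bound. Localizing further at $\mathfrak m$ and using Lemma 3.7 gives the lower bound.

In general, let $S$ be the set of indices of the forms which vanish at $z$, and let $T$ be its complement. The set $S$ is nonempty because $f_1\cdots f_m=0$ on $C$. Near $z$, the condition that $f_T$ divides $h$ defines a smooth subvariety of codimension $k_T$ in $\mathbb A$, isomorphic to $\mathbb A^S\times\prod_{i\in T}(V_{k_i}\setminus0)$. By (3.2), $C$ is its subscheme $C^S\times\prod_{i\in T}(V_{k_i}\setminus0)$. By the case already treated, the projective dimension is $k_T+(k_S+q)=d+q$. ∎

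## 4. The scheme $\sigma$ is $\sigma_{lim}$

We return to the family (1.1) and prove the two results stated in the introduction.

Trivialize $U$ over an open set $G^\circ\subset G$, and write $X_s=K_1\cdots K_m+sD(s)$. Restriction to lines defines a morphism
$$\phi:G^\circ\times\Delta\to\mathbb A,\qquad(\alpha,s)\mapsto(K_1|_\alpha,\dots,K_m|_\alpha,-D(s)|_\alpha).$$
Let $\phi_0$ be its restriction to $s=0$. Theorem 2.1 says that $\sigma\cap G^\circ=\phi_0^{-1}(C)$ as schemes. Likewise $\sigma_S\cap G^\circ$ is the inverse image of the set $C_S\subset C$ where $f_i=0$ for all $i\in S$.

**Lemma 4.3.** *Let $S$ be nonempty.*

1. *$C_S$ is irreducible of codimension $d+|S|$ in $\mathbb A$. Every component of $\sigma_S$ has dimension at least $\delta+1-|S|$.*
2. *For generic $K_i$ and $D$, we have $\dim\sigma_S\le\delta+1-|S|$, and $\sigma$ is smooth at each of its lines which lies in only one $K_i$.*
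3. *If $|S|\le\delta+1$, then $\sigma_S\ne\emptyset$ for all $K_i$ and $D$.*

*Proof of Lemma 4.3.* Let $T$ be the complement of $S$. Consider the vector bundle over $\prod_{i\in T}\mathbb P(V_{k_i})$ whose fiber at $([g_i])$ is
$$\{(f,h)\mid f_i=0\ (i\in S),\ \ f_i\in\mathbb Cg_i\ (i\in T),\ \ h\in g_TV_{k_S}\}.$$
Since binary forms split into linear factors, the image of this bundle in $\mathbb A$ is $C_S$. The map is generically injective, so $\dim C_S=d+1+|T|$. As $\mathbb A$ is smooth, the components of $\phi_0^{-1}(C_S)$ have codimension at most $d+|S|$. This proves (1).

Let $H$ be the vector space of all $(K_1,\dots,K_m,D)$. For each line, the restriction map $H\to\mathbb A$ is linear and onto. Hence the sets $\sigma_S$ form an irreducible closed subset $\mathcal I_S\subset G\times H$ of codimension $d+|S|$. This gives the bound in (2). By (3.2), $C$ is smooth where just one $f_i$ vanishes, because $C^{\{i\}}=\{0\}\times V_{k_i}$. Generic smoothness gives the rest of (2).

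The projection $\mathcal I_S\to H$ is proper. To prove (3), it is therefore enough to find one fiber with a component of dimension $\delta+1-|S|$. Our example is modeled on [W1, (4.10)]. Use coordinates $x,y,x_2,\dots,x_n$ and the chart $V_1^{n-1}$ of $G$ consisting of the lines $x_\nu=v_\nu(x,y)$. The hypothesis reads $2(n-1)\ge d+|S|$.

We first choose $w_2,\dots,w_n\in\bigoplus_{i\in S}V_{k_i-1}$ such that the $xw_\nu$ and $yw_\nu$ span $\bigoplus_{i\in S}V_{k_i}$. For a summand of odd degree $k$, use $x^{k-1},x^{k-3}y^2,\dots,y^{k-1}$. Take the summands of even degree in pairs $k,k'$. In the first, $k/2$ monomials produce all monomials except $y^k$. In the second, $k'/2$ monomials produce all except $x^{k'}$. The single vector $(y^{k-1},x^{k'-1})$ supplies these two. An unpaired even summand needs $k/2+1$ monomials. In all we use $\lceil(k_S+|S|)/2\rceil\le n-1$ vectors.

Put $K_i=\sum_\nu x_\nu w_{\nu,i}$ for $i\in S$. The lines of the chart contained in all these $K_i$ form a linear space $\Lambda$ of dimension $2(n-1)-k_S-|S|\ge k_T$.

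A nonzero $v\in\Lambda$ vanishes at no more than one point of $\mathbb P^1$. So we can choose, one after another, $k_T$ pairwise nonproportional vectors $p_b\in\mathbb C^2$ and constants $c_{b\nu}$ such that the functionals $\sum_\nu c_{b\nu}v_\nu(p_b)$ are independent on $\Lambda$. Let the $K_i$, $i\in T$, be forms in $x,y$ whose product has the roots $p_b$. Let $D=\sum x_\nu\theta_\nu(x,y)$, where $\theta_\nu\in V_{d-1}$ and $\theta_\nu(p_b)=c_{b\nu}$. In the chart, $\sigma_S$ is the common kernel in $\Lambda$ of these functionals, which has the required dimension. ∎

*Proof of Theorem 4.1.* Let $W=\operatorname{Spec}R[It,t^{-1}]$ with $s=t^{-1}$. This is the deformation to the normal cone. Its base change $W_\Delta$ is a closed subscheme of $\mathbb A\times\Delta$, flat over $\Delta$, with special fiber $C$. Its generic fiber is the affine space defined by $f_1\cdots f_m=sh$. In particular $W_\Delta$ is integral.

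Let $Z\subset G^\circ\times\Delta$ be the inverse image of $W_\Delta$ under $(\phi,s)$. Over $G^\circ$, the special fiber of $Z$ is $\sigma$, and its generic fiber is the scheme of lines on the generic fiber of (1.1). Hence $\sigma_{lim}\subset\sigma$.

Let $\tau\subset\mathcal O_Z$ be the $s$-power torsion. Since $\mathcal O_Z/\tau$ is flat over $\Delta$, the ideal of $\sigma_{lim}$ in $\sigma$ is $\tau/s\tau$. So $\sigma_{lim}=\sigma$ over $G^\circ$ if and only if $s$ is a nonzerodivisor on $\mathcal O_Z$.

Put $\rho=\dim\mathbb A$. The $\rho$ equations $\xi=(\xi_1,\dots,\xi_\rho)$ of the graph of $\phi$ cut out $Z$ in $G^\circ\times W_\Delta$. For a point $\alpha\in\sigma\cap G^\circ$, not necessarily closed, let $B$ be the local ring of $G^\circ\times W_\Delta$ at the corresponding point of the graph. Let $q(\alpha)$ be the number of the $K_i$ which contain $\alpha$, and put $\operatorname{codim}\alpha=\dim\mathcal O_{G,\alpha}$.

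The ring $B/sB$ is a quotient of a local ring of $G^\circ\times\mathbb A$, which is regular of dimension $\rho+\operatorname{codim}\alpha$. Theorem 3.1 and the Auslander–Buchsbaum formula give
$$\operatorname{depth}B/sB=\rho+\operatorname{codim}\alpha-d-q(\alpha). \tag{4.4}$$
Condition (b) says that $\operatorname{codim}\alpha\ge d+q(\alpha)$ for all $\alpha\in\sigma$. The grade of an ideal is the least depth at a prime containing it. So by (4.4), condition (b) is equivalent to the following:
$$\xi\text{ is a regular sequence on }B/sB\text{ for every }\alpha\in\sigma. \tag{4.5}$$

Assume (4.5). Then $s,\xi$ is a regular sequence in $B$, and hence so is $\xi,s$. Thus $\sigma_{lim}=\sigma$. This scheme has dimension at most $\delta$, and by flatness so does the scheme of lines on the generic fiber. This proves (a).

Conversely, assume (a), and put $B_i=B/(\xi_1,\dots,\xi_i)$. Then $s$ is a nonzerodivisor on $B_\rho$, so the minimal primes of $(\xi)$ belong to the generic fiber. The generic fiber of $G^\circ\times W_\Delta$ has dimension $\delta+\rho$, so these primes have height $\rho$. Since $B$ is a catenary local domain, each ideal $(\xi_1,\dots,\xi_i)$ has height $i$. Since $B[1/s]$ is regular, $\xi_i$ is a nonzerodivisor on $B_{i-1}[1/s]$.

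Suppose that $s$ is a nonzerodivisor on $B_i$, and let $\tau'$ be the $s$-power torsion of $B_{i-1}$. An element of $\tau'$ maps to zero in $B_i$, so it has the form $\xi_ib$. Here $b$ vanishes in $B_{i-1}[1/s]$, so $b\in\tau'$. Thus $\tau'=\xi_i\tau'$, and $\tau'=0$ by Nakayama's lemma. Therefore both $s$ and $\xi_i$ are nonzerodivisors on $B_{i-1}$. By descending induction, $\xi,s$ is a regular sequence in $B$. Permuting it gives (4.5), and hence (b).

The assertion about generic forms is Lemma 4.3(2). ∎

*Proof of Theorem 4.2.* The first assertion follows from (b) and Lemma 4.3. By (4.4) and (4.5),
$$\operatorname{depth}\mathcal O_{\sigma,\alpha}=\operatorname{codim}\alpha-d-q(\alpha).$$
At a closed point this is $\delta+1-q(\alpha)$.

Suppose that the depth at $\alpha$ is zero, and let $S$ be the set of all $i$ with $\alpha\subset K_i$. Then $\operatorname{codim}\alpha=d+|S|$, so $\alpha$ is a generic point of $\sigma_S$. Conversely, a generic point $\alpha$ of any $\sigma_S$ has codimension $d+|S|$ and $q(\alpha)\ge|S|$, so the depth there is zero.

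If $m\ge2$ and $\delta\ge1$, the components of $\sigma_{\{1,2\}}$ are therefore embedded components of $\sigma_{lim}$. If $\delta=0$, each limiting line lies in only one $K_i$, and Lemma 4.3(2) shows that $\sigma_{lim}$ is reduced for generic forms. ∎

*Remarks.*

1) Under (b), the scheme $\sigma_{lim}$, with its embedded components, does not depend on the terms of order two or more in (1.1).

2) Semistability does not imply (b). For instance, (b) fails for a quintic threefold $KL+sD$ whose double locus is a smooth quartic surface containing a line.

## 5. Degenerations with two components

Let $X_s=KL+sD+\cdots$ with $\deg K=k$ and $\deg L=l$. We consider the scheme-theoretic intersections
$$\sigma_K=\sigma\cap F(K),\qquad\sigma_L=\sigma\cap F(L),\qquad Y=F(K)\cap F(L).$$

**Theorem 5.1.** *Suppose that $\sigma_K$ and $\sigma_L$ have dimension at most $\delta$ and that $Y$ has dimension at most $\delta-1$. Then $\sigma_K$ and $\sigma_L$ are Cohen–Macaulay, and there is an exact sequence*
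$$0\to\mathcal N\to\mathcal O_{\sigma_{lim}}\to\mathcal O_{\sigma_K}\oplus\mathcal O_{\sigma_L}\to\mathcal O_Y\to0 .$$
*The ideal $\mathcal N$ is nilpotent. It has a filtration whose quotients are the restrictions to $Y$ of the bundles*
$$B_{a,b}=S^a(S^{k-b}U)\otimes S^b(S^{l-a}U)\otimes(\det U)^{ab},\qquad1\le a\le l,\quad1\le b\le k,$$
*each occurring once. For generic $K,L,D$, it is the nilradical.*

*Proof of Theorem 5.1.* The hypothesis is (b), so $\sigma_{lim}=\sigma$. Let $\mathcal G_+$ be the sum of the $\mathcal G_{(a,b)}$ with $a,b\ge1$. Inspection of each bidegree shows that
$$0\to\mathcal G_+\to\mathcal G\to\mathcal G/(f_1)\oplus\mathcal G/(f_2)\to A\to0 \tag{5.2}$$
is exact.

Let $a,b\ge1$. The dual of $R_{(a,b)}$ is the space of polynomials in $p_1,\dots,p_a,q_1,\dots,q_b\in\mathbb C^2$ which are symmetric in each group of variables, homogeneous of degree $k$ in each $p_\mu$, and homogeneous of degree $l$ in each $q_\nu$. Such a polynomial annihilates $I_{(a,b)}$ exactly when it vanishes for $p_1=q_1$. By homogeneity and symmetry, this means that it is divisible by $\prod_{\mu,\nu}\det(p_\mu,q_\nu)$. The quotient is symmetric, of degrees $k-b$ and $l-a$.

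Hence $(R/I)_{(a,b)}$ and $\mathcal G_{(a,b)}$ vanish if $a>l$ or $b>k$. Otherwise $(R/I)_{(a,b)}$ is the representation of $GL_2$ which defines $B_{a,b}$.

The ideals $J(f_1|h)$ and $J(f_2|h)$ are generated in degrees $\mathbf a=(l+1,0)$ and $(0,k+1)$, while $J(f_1f_2|h)\subset IP$. By Theorem 2.1,
$$\mathcal G_{(a,b)}=(R/I)_{(a,b)}\otimes A\qquad(1\le a\le l,\ 1\le b\le k).$$
So $\mathcal G_+$ is nilpotent. Ordering the bidegrees by $a+b$ gives a $GL_2$-invariant filtration of it by ideals, with these quotients.

The ring $\mathcal G/(f_1)=\mathbb C[f_2,h]/J(f_2|h)$ is defined by the maximal minors of a $(k+2)\times(d+1)$ matrix. By Lemma 4.3(1) they have the expected codimension $l$. So this ring is Cohen–Macaulay, by the theorem of Eagon and Northcott. The same holds for $\mathcal G/(f_2)$, and $A$ is regular.

By the dimension hypotheses, $\xi$ is therefore a regular sequence on the pullbacks of these three rings to $G^\circ\times\mathbb A$. It follows that $\sigma_K$ and $\sigma_L$ are Cohen–Macaulay. It also follows that $\phi_0^*$ preserves the exactness of (5.2) and of the filtration. By $GL_2$-invariance, the resulting sheaves glue over $G$.

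For generic forms, $\sigma_K$ and $\sigma_L$ are generically reduced by Lemma 4.3(2), and hence reduced. So $\mathcal N$ is the nilradical. ∎

The class of a structure sheaf in the Grothendieck group of $G$ is constant in flat families. Computing it on the generic fiber by the Koszul complex, we obtain
$$\sum_i(-1)^i[\Lambda^iS^dU]=[\mathcal O_{\sigma_K}]+[\mathcal O_{\sigma_L}]-[\mathcal O_Y]+\sum_{a=1}^l\sum_{b=1}^k[B_{a,b}|_Y]. \tag{5.3}$$
The Thom–Porteous formula on $F(K)$ gives the class $c_{k+1}(S^kU^*)c_l(S^dU^*-S^kU^*)$ for $\sigma_K$. Thus the leading term of (5.3), in codimension $d+1$, is the identity of [W1, Theorem 3.1].

**Example 1.** *A quadric surface degenerating to two planes.* Here $Y$ is one point, and each of $\sigma_K,\sigma_L$ is a pair of lines through it. The only bundle is $B_{1,1}$, of rank one. Hence $\chi(\mathcal O_{\sigma_{lim}})=1+1-1+1=2$, as for two disjoint conics.

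**Example 2.** *A cubic threefold degenerating to a hyperplane $K$ and a quadric $L$.* The scheme $\sigma_L$ is a sextic surface in $F(L)\cong\mathbb P^3$, so $\chi(\mathcal O_{\sigma_L})=11$. On $F(K)=G(2,4)$ we have the resolution
$$0\to(U^*\oplus\mathcal O)(-5)\to S^3U^*(-5)\to\mathcal O\to\mathcal O_{\sigma_K}\to0,$$
which gives $\chi(\mathcal O_{\sigma_K})=1-0+10=11$. The scheme $Y$ consists of two disjoint conics. So the reduced union $\sigma_K\cup\sigma_L$ has Euler characteristic $20$.

On each conic, identified with $\mathbb P^1$, we have $U=\mathcal O(-1)^2$. Hence $B_{1,1}=\mathcal O(-3)^2$ and $B_{2,1}=\mathcal O(-4)$, and $\chi(\mathcal N)=-14$. This gives $\chi(\mathcal O_{\sigma_{lim}})=6$, the known value for the Fano surface of a smooth cubic threefold.

*Question.* What are the equations of $\sigma_{lim}$ when $X_0$ has multiple components?

Our results do not cover this case. If $K_1=K_2$ and $\delta\geq0$, then $\sigma_{\{1\}}=\sigma_{\{1,2\}}$, and (b) fails by Lemma 4.3. For $X_0=K^e$, the equations of the corresponding Rees algebra include those of the variety of $e$-th powers of binary forms, which were determined in [RSWY].
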